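# Prethermal Plateau and Anomalous Activation Energy in the Relaxation of Quasi-one-dimensional Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-one-dimensional gas thermalizes through collisions that change its transverse state. A recent experiment followed this process from a microcanonical ring in phase space and described it with a fitted collision kernel. Here, we keep all transverse levels, use the exact waveguide scattering amplitudes, and obtain two analytic results with no adjustable parameter. At high energy, we solve the nonlinear relaxation in closed form, with an error bound. The ring empties as $1/(1+\Gamma t)$ into a long-lived nonthermal state. This state holds twice the canonical axial energy and, for a thin ring, has an exactly flat density. At low temperature, we find a charge conserved by every binary collision of energy below $(8-4\sqrt2)\hbar\omega_\perp\approx2.34\,\hbar\omega_\perp$. Matching upper and lower bounds show that this energy, and not the familiar threshold $2\hbar\omega_\perp$, is the activation energy for heat exchange between axial and transverse motion. In both limits, relaxation is parametrically slower than the inelastic collision rate suggests.

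---

How an isolated gas forgets its initial state is a basic question of statistical mechanics, and it is most delicate near integrability. A binary collision on a line leaves the momentum distribution untouched, which is why the quantum Newton's cradle oscillates for so long [1]. A real tube also has transverse levels, and collisions that excite them restore thermalization. Mazets, Schumm, and Schmiedmayer showed that such collisions freeze out as $e^{-2\hbar\omega_\perp/k_BT}$ [2,3]. They have since been included in molecular dynamics [4] and, with two excited levels, in generalized hydrodynamics [5]. Recently, Wang *et al.* prepared atoms on a high-energy ring in phase space and observed a density plateau lasting several seconds [6]. They modeled its relaxation by giving every collision a small random energy mismatch, with a fitted width and a final temperature taken from the data.

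However, these treatments rely on rate estimates or numerical solutions. They give no analytic form for the relaxing distribution, and they do not establish that the inelastic collision rate sets the time needed to reach the canonical ensemble. Here, we derive this form at high energy, and we show that the two time scales separate at both ends of the dimensional crossover.

We consider $N$ bosons in a harmonic trap with $\omega_\parallel\ll\omega_\perp$ and set $\hbar=m=\omega_\perp=k_B=1$. The interaction strength is $a=a_s/a_\perp$, with $a_\perp=\sqrt{\hbar/m\omega_\perp}$ and $0<a\le1/4$. An atom has a phase-space coordinate $z=\omega_\parallel x+ip$ and an axial energy $e=|z|^2/2$. Its transverse state $\alpha=(n_+,n_-)$ has energy $n=n_++n_-$ and angular momentum $\ell=n_+-n_-$. As in Ref. [6], we assume a Boltzmann description: the gas is nondegenerate and dephased, and its collisions are binary and uncorrelated. We also take collisions to be slow compared with the trap motion, so that the gas is described by a probability distribution $\mu(e,\alpha)$.

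Every pair crosses twice per period, with momenta $c\pm k$, where $k=|z_1-z_2|/2$. Any one-atom observable $\psi$ therefore obeys

$$
\frac{d}{dt}\int\psi\,d\mu=\frac{N\omega_\parallel}{2\pi}\iint d\mu\,d\mu\,\Big\langle\sum_{\boldsymbol\alpha'\neq\boldsymbol\alpha}P(\boldsymbol\alpha\to\boldsymbol\alpha';k)\,\Delta\psi\Big\rangle_\theta .\tag{1}
$$

Here $\boldsymbol\alpha=(\alpha_1,\alpha_2)$, $\Delta\psi=\psi_1'+\psi_2'-\psi_1-\psi_2$, and $\theta$ is the uniformly distributed relative phase of the two orbits. By parity, the pair gains an even number $2J$ of transverse quanta. It leaves with momenta $c\pm k'$, where $k'^2=k^2-2J$. The amplitudes of Moore, Bergeman, and Olshanii [7] give

$$
P=\frac{4a^2}{kk'}\Big|\sum_j\frac{\langle v_{j+J}(\boldsymbol\alpha')|v_j(\boldsymbol\alpha)\rangle}{D_j}\Big|^2,\qquad D_j=1+\frac{a}{\sqrt2}\,\zeta\Big(\frac12,-\frac{k^2}{2}-j\Big).\tag{2}
$$

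Here $\zeta$ is the Hurwitz zeta function. The center-of-mass vector $v_j(\boldsymbol\alpha)$ is the projection of $|\alpha_1\alpha_2\rangle$ on the relative transverse state $(j,j)$. Equations (1) and (2) are our starting point, and the derivations are given in the Supplementary.

We first treat the high-energy limit. Let all atoms start in the transverse ground state, with phase-space distribution $f_0$ and mean energy $E_0\ge1$. We require $e\le2E_0$ and a probability density in $e$ of at most $B/E_0$, with $B\ge1$. A ring of energy width $\Delta_E$ has $B\sim E_0/\Delta_E$. The axial distribution is then

$$
f(z,t)\simeq w\,f_0(z)+(1-w)\,f_1(z),\qquad w=\frac1{1+\Gamma t},\qquad\Gamma=\frac{4N\omega_\parallel}{\pi}\frac{a_s^2}{a_\perp^2}.\tag{3}
$$

The function $f_1$ is the distribution of

$$
z=\lambda z_1+(1-\lambda)z_2,\tag{4}
$$

where $z_1$ and $z_2$ are drawn independently from $f_0$, and $\lambda$ is uniform on $[0,1]$. A scattered atom thus lands at a random point of the chord joining the two colliding atoms in phase space.

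Precisely, for every observable $\Phi(z)$ with $|\Phi|\le1$ and $|\nabla\Phi|\le E_0^{-1/2}$, the averages over the two sides of Eq. (3) differ by at most

$$
C\,\varepsilon\,(1+\Gamma t)\ln(2+\Gamma t),\qquad\varepsilon=B^2\Big(\frac1{\sqrt{E_0}}+a^2E_0+\frac{\ln(1/a)}{E_0}\Big),\tag{5}
$$

where $C$ is a numerical constant.

The factor $w$ is the usual two-body loss law. Scattering halos are also familiar from colliding condensates [8], and their rethermalization in a trap has been simulated [9]. The new feature is that the halo is almost inert. Unscattered atoms fill a needle of radius $a_\perp$, whereas scattered atoms spread over a radius $a_\perp\sqrt{E_0}$ and rarely collide again. For small $\varepsilon$, the gas therefore rests in $f_1$ throughout the window $1\ll\Gamma t\ll1/[\varepsilon\ln(1/\varepsilon)]$.

This state is not canonical. Since $\lambda^2+(1-\lambda)^2$ averages to $2/3$, its axial energy is $2E_0/3$. The canonical temperature is instead fixed by energy conservation,

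$$
E_0=T+\frac{2}{e^{1/T}-1},\tag{6}
$$

which gives an axial energy $T\simeq E_0/3$. Moreover, the right side of Eq. (3) vanishes outside the largest initial orbit, where the canonical ensemble has a finite fraction of its atoms. For fixed $B$ and $e^{-\sqrt{E_0}}\le a\le E_0^{-3/4}$, Eq. (5) thus shows that thermalization takes at least a time of order $\Gamma^{-1}\sqrt{E_0}/\ln E_0$. We do not claim that this lower bound is optimal.

For a thin ring with turning points $\pm x_0$, meaning that $B\to\infty$ after $\varepsilon\to0$, the density becomes

$$
n_{\rm 1D}(x,t)=\frac{N}{1+\Gamma t}\left[\frac1{\pi\sqrt{x_0^2-x^2}}+\frac{\Gamma t}{2x_0}\right],\qquad|x|<x_0 .\tag{7}
$$

The ring keeps its radius while it empties, and the central dip fills until the profile is flat. The flatness is an instance of Van Assche's theorem that a point chosen uniformly between two independent arcsine variables is itself uniform [10].

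The initial decay of a thin ring can also be found at any energy. To leading order in $a$, atoms jump to the rings of energy $E_0-j$ at the rates

$$
\Gamma_j=\frac{\Gamma}{2\sqrt{jE_0}},\qquad1\le j<E_0 .\tag{8}
$$

Reference [6] has $E_0=5.28$, so that $\sum_j\Gamma_j=0.70\,\Gamma$. The corresponding time is $(10^3/N)\times5.5$ s at $a_s=20a_0$ and $(10^3/N)\times1.4$ s at $40a_0$. On average, fewer than one crossing in $10^4$ transfers any energy, and each that does transfers at least $2\hbar\omega_\perp$. This differs from the model of Ref. [6], in which every crossing transfers about $10^{-2}\hbar\omega_\perp$.

One comparison does not require $N$. For the ring widths quoted in Ref. [6], the state $f_1$ has an rms size of 75–80 μm, while the canonical state of Eq. (6) has 57–60 μm. The reported late-time width is about 80 μm, so the observed cloud may still be prethermal. This is only suggestive. The parameter $\varepsilon$ is not small in that experiment, and heating or continued emission from the condensate would also enlarge the cloud.

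We now turn to the last stage of relaxation when the final temperature is low. Call an atom *fast* if its axial energy exceeds $e_*$, and assign it a charge $Q$, where

$$
Q=n+\Theta(e-e_*),\qquad e_*=6-4\sqrt2,\qquad E_*=2+e_*=8-4\sqrt2 .\tag{9}
$$

Every collision of total energy below $E_*$ conserves $Q_1+Q_2$. If $J=0$, neither the axial energies nor the total number of quanta change. Since $E_*<3$, the only other collisions connect a pair with two quanta to a pair with none. On the first side, the total axial energy is below $e_*$, so neither atom is fast and $|c|<\sqrt{e_*}$. On the second side $k\ge\sqrt2$, so each atom has

$$
e\ge\tfrac12(k-|c|)^2>\tfrac12\big(\sqrt2-\sqrt{e_*}\big)^2=e_* .\tag{10}
$$

Both atoms are fast, and $Q_1+Q_2=2$ on both sides. The dominant inelastic collisions thus turn quanta into fast atoms and back, without changing their combined number.

To quantify this bottleneck, we transfer a small power per atom from the axial to the transverse motion. The steady difference of inverse temperatures divided by this power defines a thermal resistance $\mathcal R$. We apply the power and read the temperatures on the states with $n\le1$ and $e\le1/4$, which hold all but an exponentially small fraction of the gas. The dynamics retains all states.

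The standard two-temperature ansatz, used for pancake traps in Refs. [11,12], gives $\mathcal R\sim e^{2/T}$, in line with the collision rate of Refs. [2,3]. For Eq. (1) at fixed $a$, we prove instead that

$$
\lim_{T\to0}k_BT\ln(\Gamma\mathcal R)=(8-4\sqrt2)\,\hbar\omega_\perp .\tag{11}
$$

The ansatz therefore overestimates the steady heat flow by a factor $e^{0.343\,\hbar\omega_\perp/k_BT}$, to exponential accuracy. It fails in a tube because elastic collisions cannot restore a thermal axial distribution.

The lower bound in Eq. (11) follows from the charge $Q$ and also holds when the temperatures are read on all states. The upper bound shows that no other hidden charge raises the exponent further. The result concerns the dilute limit, since three-body collisions, which are of higher order in density, do not freeze out [2,3].

In summary, we have replaced the fitted description of microcanonical-to-canonical relaxation by a parameter-free one and analyzed it in two limits. At high energy, the gas relaxes algebraically to the prethermal state of Eq. (4). At low temperature, a nearly conserved charge raises the activation energy for heat exchange to $(8-4\sqrt2)\hbar\omega_\perp$. The first result can be tested by measuring the transverse energy on the plateau, which is $E_0/3$ per atom instead of the canonical $2E_0/3$.

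---

# Supplementary

## Collision probabilities in the waveguide

### Kinematics and amplitudes

Write $z_{1,2}=Z\pm y$, with $|y|=k$. Free motion rotates $Z$ and $y$ together. At a crossing, $y=ik$ and $Z=\xi+ic$. A collision maps

$$
z_{1,2}\to Z\pm(k'/k)\,y .\tag{S1}
$$

Because $k\,dk=k'dk'$, this map preserves $d^2z_1d^2z_2$. After the common phase is integrated out, the preserved measure is

$$
de_1\,de_2\,\frac{d\theta}{2\pi}=\frac2\pi\,k\,dk\,dc\,d\xi .\tag{S2}
$$

According to Eq. (6.9) of Ref. [7], only the relative states $(j,j)$ scatter. With their wave functions chosen positive at the origin, the amplitude from $(j,j)$ into any open channel of this type is $-ia/(k'D_j)$ in our units. The center-of-mass state is unchanged. For bosons, the direct and exchanged waves add, and the flux factor $k'/k$ then gives Eq. (2).

The argument of $D_j$ is the conserved relative energy, so $P(\boldsymbol\alpha\to\boldsymbol\alpha';k)=P(\boldsymbol\alpha'\to\boldsymbol\alpha;k')$. With Eq. (S2), this is detailed balance. Unitarity gives $P_{\rm tot}\equiv\sum_{\boldsymbol\alpha'\ne\boldsymbol\alpha}P\le1$. Equation (1) therefore has a bounded kernel and a unique global solution, which conserves number and energy.

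### Bound on the total probability

Below, $C$ denotes numerical constants that may change from line to line. Define $q^2=k^2\bmod2$ and $\bar q^2=2-q^2$. Separating the open channels in $\zeta$ gives

$$
|{\rm Im}\,D_j|=aS_j,\qquad S_j=\sum_{j'\ {\rm open}}(k^2+2j-2j')^{-1/2}\le\sqrt{k^2+2j}+\frac1q,
$$

$$
1-1.04a\le{\rm Re}\,D_j=1+\frac a{\sqrt2}\,\zeta\Big(\frac12,\frac{\bar q^2}2\Big)\le1+\frac a{\bar q}.\tag{S3}
$$

The bound on $S_j$ keeps the largest term and compares the rest with an integral. The second line uses $-1.47<\zeta(\frac12,u)<u^{-1/2}$ for $0<u\le1$.

At fixed $J$, different $j$ lead to orthogonal final states. Hence $P_{\rm tot}\le(4a^2/k)\sum_j\|v_j\|^2S_j/|D_j|^2$. Equation (S3) implies $S_j/|D_j|^2\le(1+Ca)\min(S_j,1/a)$. Since $2j\le n_1+n_2$, we obtain

$$
\frac{P_{\rm tot}}{4a^2}\le(1+Ca)\,O(\boldsymbol\alpha)\left[1+\frac{\sqrt{n_1+n_2}+\chi(k)}{k}\right],\qquad\chi=\min\Big(\frac1q,\frac1a\Big),\tag{S4}
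$$

where

$$
O(\boldsymbol\alpha)=\sum_j\|v_j\|^2=2\pi\int|\phi_{\alpha_1}|^2|\phi_{\alpha_2}|^2\,d^2r .
$$

The last equality holds because every state $(j,j)$ has the value $\pi^{-1/2}$ at the origin and the $v_j$ are mutually orthogonal.

If one atom is in the ground state, the quanta of the other are shared binomially between the relative and center-of-mass motion. Thus

$$
O(0,\alpha)=2^{-n}\sum_j\binom{n_+}{j}\binom{n_-}{j}=2^{-n}\binom n{n_+}\le\frac1{\sqrt{n+1}} .\tag{S5}
$$

## Relaxation at high energy

We may assume $\varepsilon\le1$, since Eq. (5) is otherwise trivial. We also use $2a\le a^2E_0+1/E_0$. With $\tau=\Gamma t$ and $s=(e,\alpha)$, Eq. (1) reads

$$
\partial_\tau\mu=G[\mu]-\nu[\mu]\,\mu,\qquad\nu[\mu](s)=\int\kappa(s,s')\,d\mu(s'),\qquad\kappa=\frac{\langle P_{\rm tot}\rangle_\theta}{4a^2}.\tag{S6}
$$

The kernel $\kappa$ is symmetric. The gain term $G[\mu]$ is quadratic and increasing in $\mu$, and its mass is $\iint\kappa\,d\mu\,d\mu$. We define the halo as $H=G[\mu_0]$.

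By Eq. (S1), both $\mu_0$ and $H$ lie in the disk $|z'|\le2\sqrt{E_0}$. For any fixed $z$, the variable $k=|z-z'|/2$ then ranges over an interval of length at most $2\sqrt{E_0}$, and the area element is at most $8\pi k\,dk$.

On $k^2<2$, the integral of $\chi$ is $1+\ln(\sqrt2/a)$. On each later cell $2i\le k^2<2i+2$, it is at most $\int dq/k\le i^{-1/2}$, which is at most twice the length of the cell. Therefore

$$
\int_{\rm disk}\frac{d^2z'}k\le C\sqrt{E_0},\qquad\int_{\rm disk}\frac{\chi\,d^2z'}k\le C\Big(\sqrt{E_0}+\ln\frac1a\Big).\tag{S7}
$$

### Collisions of an arbitrary atom with the ring

Equations (S4) and (S5) give $P_{\rm tot}/4a^2-1\le Ca+C(1+\chi)/k$ whenever one atom is in the ground state. Since $f_0\le B/(2\pi E_0)$, Eq. (S7) yields

$$
\int\Big\langle\Big(\frac{P_{\rm tot}}{4a^2}-1\Big)_+\Big\rangle_\theta\,d\mu_0(s')\le C\varepsilon\quad\text{for every }s.\tag{S8}
$$

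The same bound follows for $\int(\kappa-1)_+\,d\mu_0$.

### Collisions within the ring

Two ground-state atoms enter the channel $j\ge1$ with probability

$$
P_j=\frac{4a^2}{kk_j|D_0|^2},\qquad k_j=\sqrt{k^2-2j}.
$$

We compare $P_j/4a^2$ with the length $l_j=(k_{j-1}-k_j)/k$ of the interval $[k_j/k,\,k_{j-1}/k]$. These intervals tile $[q/k,1]$, and $l_j\le\min[1/(kk_j),\sqrt2/k]$.

From Eq. (S3), $|D_0|^{-2}\ge1-Y$ with $Y=C(a/q+a/\bar q+a^2k^2)$. Hence $P_j/4a^2\ge l_j(1-Y)$, and

$$
\sum_j\Big|\frac{P_j}{4a^2}-l_j\Big|\le\Big(\frac{P_{\rm tot}}{4a^2}-1\Big)_++\frac{\sqrt2}k+2Y .\tag{S9}
$$

For two atoms drawn from $f_0$, the variable $k^2$ lies in $[0,4E_0]$ and has density at most $2B/E_0$. The averages of $1/q$ and $1/\bar q$ are thus at most $CB$. With Eqs. (S7) and (S8), the right side of Eq. (S9) has average at most $C\varepsilon$. In particular,

$$
\iint|\kappa-1|\,d\mu_0\,d\mu_0\le C\varepsilon .\tag{S10}
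$$

We can now replace the sum over channels by an integral over $u=k'/k$, uniform on $[0,1]$. Within each interval, the outgoing points $Z\pm uy$ move by at most $\sqrt2$, which changes $\Phi$ by at most $\sqrt{2/E_0}$. With $\lambda=(1\pm u)/2$, these points are those of Eq. (4). Therefore

$$
\Big|\int\Phi\,dH-\int\Phi\,f_1\,d^2z\Big|\le C\varepsilon .\tag{S11}
$$

### Collisions of the halo

An atom leaving channel $j$ has the transverse density

$$
\varrho_j(\mathbf r)=2\int|\phi_0(\sqrt2\,\mathbf r-\mathbf r')|^2\,|\phi_{(j,j)}(\mathbf r')|^2\,d^2r' .
$$

The Fourier transform of $|\phi_{(j,j)}|^2$ is $e^{-K^2/4}L_j(K^2/4)^2$, where $L_j$ is a Laguerre polynomial. It is nonnegative, so $\varrho_j$ is largest at the origin. The mean overlap of this atom with any transverse state is therefore at most

$$
2\pi\varrho_j(0)=2\,O\big(0,(j,j)\big)\le\frac2{\sqrt{2j+1}} .
$$

Because Eq. (S1) preserves phase-space volume, the part of $H$ from channel $j$ has the axial phase-space density

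$$
h_j(z_1')=\int\frac{f_0(z_1)f_0(z_2)}{kk'|D_0|^2}\,d^2z_2'\le\frac{CB^2}{E_0^2}\int_0^{2\sqrt{E_0}}\frac{dk'}{\sqrt{k'^2+2j}}\le\frac{CB^2}{E_0^{7/4}\,j^{1/4}} .
$$

The last step uses $k'^2+2j\ge k'\sqrt{2j}$. Summing over $j\le2E_0$, the overlap-weighted density of the halo is at most $CB^2E_0^{-3/2}$.

Halo atoms carry at most $4E_0$ quanta. For an atom $s$ with $n$ quanta, Eqs. (S4) and (S7) then give $\nu[H](s)\le C\varepsilon(1+\sqrt{n/E_0})$. Energy conservation ensures $\int n\,d\mu\le E_0$. Hence, at all times,

$$
\iint\kappa\,dH\,d\mu\le C\varepsilon .\tag{S12}
$$

### Error bound

We construct a distribution that lies below both $\mu$ and its approximation. Define $r$ and $h$ by

$$
\partial_\tau r=-\max(\nu[\mu],w)\,r,\qquad\partial_\tau h=G[r]-\nu[\mu]\,h,
$$

with $r=\mu_0$ and $h=0$ at $\tau=0$. The first equation gives $r\le\mu$ and $r\le w\mu_0$. Then $G[r]\le w^2H$, so $h\le(1-w)H$. Also $G[r]\le G[\mu]$, so comparison with Eq. (S6) gives $r+h\le\mu$.

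Let $W$ and $V$ be the masses of $r$ and $h$. The missing mass $U=1-W-V$ obeys

$$
\frac{dU}{d\tau}=\int\max(\nu[\mu],w)\,dr-\iint\kappa\,dr\,dr+\int\nu[\mu]\,dh .\tag{S13}
$$

Splitting $\mu$ into $\mu-h$ and $h$ gives

$$
\nu[\mu]\le1-V+\int(\kappa-1)_+\,d\mu+\nu[H].
$$

Equation (S10) gives $V\le(1-w)(1+C\varepsilon)$, and thus $w\le1-V+C\varepsilon$. By Eqs. (S8) and (S12), the first term of Eq. (S13) is therefore at most $W(W+U)+C\varepsilon$. The double integral is at least $W^2-C\varepsilon$ by Eq. (S10). The last term is at most $C\varepsilon$ by Eq. (S12). Since $W\le w$,

$$
\frac{dU}{d\tau}\le\frac U{1+\tau}+C\varepsilon,\qquad\text{so}\qquad U\le C\varepsilon(1+\tau)\ln(1+\tau).
$$

Both $\mu$ and $w\mu_0+(1-w)H$ exceed $r+h$. Their difference therefore has total variation at most $2U+C\varepsilon$. Combined with Eq. (S11), this proves Eqs. (3)–(5).

### Thin ring

For a thin ring, $c=0$ and $k=\sqrt{2E_0}\sin\vartheta$, with $\vartheta$ uniform on $[0,\pi/2]$. In channel $j$, each atom loses the axial energy $j$. Substituting $\cos\vartheta=\sqrt{1-j/E_0}\,\sin\varphi$ gives

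$$
\Big\langle\frac{\Theta(k^2-2j)}{k\sqrt{k^2-2j}}\Big\rangle=\frac1{\pi E_0}\int_0^{\pi/2}\frac{d\varphi}{1-(1-j/E_0)\sin^2\varphi}=\frac1{2\sqrt{jE_0}} .\tag{S14}
$$

For integer $j$ and $a\to0$, this is Eq. (8).

For continuous $j=k^2(1-u^2)/2$, the quantity being averaged is $|du/dj|$. Equation (S14) is then the distribution of the energy loss in $f_1$. Hence $f_1\propto(2E_0-|z|^2)^{-1/2}$. Its integral over $p$ is independent of $x$ for $|x|<x_0$, which gives Eq. (7).

## Activation energy at low temperature

### Variational formula

Let $M\propto\exp[-\beta(e+n)]\,de$ be the canonical distribution, with $\beta=1/T\ge1$. Writing $\mu=M(1+\psi)$ and linearizing Eq. (1) gives $\partial_t\psi=-L\psi$. By detailed balance, $L$ is self-adjoint for the scalar product $(\cdot,\cdot)$ with weight $M$, and

$$
\mathcal E(\psi)\equiv(\psi,L\psi)=\frac{N\omega_\parallel}{4\pi}\iint dM\,dM\,\Big\langle\sum P\,(\Delta\psi)^2\Big\rangle_\theta .\tag{S15}
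$$

On the set $\Omega=\{n\le1,\ e\le1/4\}$, define

$$
A=\frac1{M(\Omega)}\left[\frac{n-\bar n}{{\rm Var}\,n}-\frac{e-\bar e}{{\rm Var}\,e}\right],
$$

with means and variances conditioned on $\Omega$. Set $A=0$ elsewhere. Then $(A,n)=1$ and $(A,e)=-1$, and $A$ is orthogonal to the exact invariants $1$, $e+n$, and $\ell$.

A source term $A$ thus transfers unit power from the axial to the transverse motion. For a two-temperature perturbation, $(A,\psi)=\beta_\parallel-\beta_\perp$. The resistance is therefore

$$
\mathcal R=\int_0^\infty(A,e^{-tL}A)\,dt=\sup_\psi\frac{(A,\psi)^2}{\mathcal E(\psi)},\tag{S16}
$$

where the second form is the standard variational principle of kinetic theory. The two-temperature ansatz restricts $\psi$ to combinations of $1$, $e$, and $n$. It gives $1/\mathcal E(n)=e^{2\beta+o(\beta)}/\Gamma$, since collisions that change $n_1+n_2$ begin at energy 2.

### Lower bound

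We choose $\psi=Q$. Because $e_*>1/4$, we have $(A,Q)=1$. For a pair of energy $E$, the change $\Delta Q$ vanishes if $E<E_*$ and satisfies $|\Delta Q|\le E+2$ otherwise. Using $P_{\rm tot}\le1$ and integrating the canonical tail gives

$$
\mathcal E(Q)\le CN\omega_\parallel\,\beta\,e^{-\beta E_*},\qquad\Gamma\mathcal R\ge\frac{a^2}{C\beta}\,e^{\beta E_*}.\tag{S17}
$$

If $\Omega$ is replaced by the set of all states, then $(A,Q)=1-\beta^2e_*\exp(-\beta e_*)$ tends to 1, and the same bound holds for large $\beta$.

### Upper bound

Fix $0<\delta<1/2$. From here on, constants may depend on $\delta$ and $a$, but not on $\beta$ or $\psi$.

We keep only collisions that take two ground-state atoms to the states $\{(1,0),(0,1)\}$ or $\{(0,0),(1,1)\}$, in either order. Each of these four channels has probability $P_1/4$, which is continuous and positive for $0<k'^2<2$. Let $\mathcal K$ be a compact set of such collisions, with $k'>0$ and energy $2+\xi^2+c^2+k'^2<E_*+\delta$. Equations (S2) and (S15) give

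$$
\eta^2\equiv\int_{\mathcal K}(\Delta\psi)^2\,d\xi\,dc\,dk'\le C\,e^{\beta(E_*+\delta)}\,\frac{\mathcal E(\psi)}{\Gamma},\tag{S18}
$$

where the integral includes a sum over the four channels. We show that $\mathcal K$ can be chosen so that, for suitable coefficients $\gamma_i$,

$$
\big\|\psi-\gamma_0-\gamma_1(e+n)-\gamma_2\ell\big\|_{\Omega}\le C\eta .\tag{S19}
$$

All norms in this subsection are unweighted $L^2$ norms in $e$. The set $\mathcal K$ is the union of the finitely many pieces used in the following four steps.

*(i) The function $\psi$ is locally almost affine.* Consider the connected region in which $\xi,c,k'>0$ and $\xi^2+c^2+k'^2<e_*+\delta$. The axial energies satisfy

$$
e_1'+e_2'=e_1+e_2-2=\xi^2+c^2+k'^2,\qquad e_1-e_2=2ck,\qquad e_1'-e_2'=2ck' .
$$

The Jacobian of these three combinations with respect to $(\xi,c,k')$ is $16\xi c/k\ne0$. Any three of the four energies are therefore local coordinates.

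Choose one of the four atoms and call its energy $y_1$. Call the two energies on the other side of the collision $y_2$ and $y_3$. On a small box in these coordinates, $\Delta\psi$ equals, up to a sign,

$$
F=\psi_{\rm I}(y_1)+\psi_{\rm II}(y_2+y_3-y_1\pm2)-\psi_{\rm III}(y_2)-\psi_{\rm IV}(y_3),
$$

where the subscripts label the four transverse states. Thus $F=0$ is a Pexider equation, and we use the usual smoothing argument for it. Let $b_2(y_2)$ and $b_3(y_3)$ be smooth bumps of unit integral inside the box, and set $\Psi(y_1)=\iint\psi_{\rm II}\,b_2b_3$. Direct integration and integration by parts give, respectively,

$$
\psi_{\rm I}+\Psi-{\rm const}=\iint F\,b_2b_3,\qquad\Psi''=\iint F\,b_2'b_3' .
$$

Both right sides have norm at most $C\eta$. Hence $\psi_{\rm I}$ is within $C\eta$ of an affine function on its side of the box.

*(ii) The fast and slow ranges overlap.* In the region above, the energies $e_1'$ and $e_2'$ cover $(0,e_*+\delta)$ for each of the four transverse states. The ground-state energies $e_1$ and $e_2$ together cover the open interval with end points $\frac12\big(\sqrt2\mp\sqrt{e_*+\delta}\big)^2$. At $\delta=0$ these end points are $e_*$ and $2$. For $\delta>0$, the two ranges therefore overlap and cover all of $(0,2]$. This is the step that fails below $E_*$.

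Affine approximations on overlapping intervals have coefficients that differ by at most $C\eta$. By a finite covering, $\psi$ is within $C\eta$ of a single affine function on $[0.01,2]$ in the ground state. The same holds on $[0.01,1/4]$ in each of the states $(1,0)$, $(0,1)$, and $(1,1)$.

*(iii) The coefficients are those of an invariant.* Insert these affine functions into $\Delta\psi$ on a box with $e_1',e_2'\in(0.01,0.1)$. The result has norm at most $C\eta$, and three of the energies are independent. All four slopes therefore equal a common $\gamma_1$, up to $C\eta$. With the same accuracy, the intercepts $d_\alpha$ obey

$$
d_{(1,0)}+d_{(0,1)}=d_{(0,0)}+d_{(1,1)}=2d_{(0,0)}+2\gamma_1 .
$$

These relations say that the affine functions form an invariant $\gamma_0+\gamma_1(e+n)+\gamma_2\ell$. We subtract it from $\psi$, which leaves $\Delta\psi$ unchanged. The remainder has norm at most $C\eta$ on the intervals of step (ii).

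*(iv) The lowest energies.* Consider collisions in which one outgoing atom has energy in $[0,0.01]$ and the other has energy in $[1/8,1/4]$, with arbitrary relative phase. They have $k'$ bounded away from zero and total energy below $E_*$. By Eq. (10), both incoming energies then lie in $[e_*,2]$.

By Eq. (S2), each of the four energies has a bounded marginal density, and that of the lowest one is constant. Three of the four terms of $\Delta\psi$ thus have norm at most $C\eta$ by step (iii). So does $\Delta\psi$ itself, and hence so does the fourth term. This proves Eq. (S19).

Finally, the density of $AM$ with respect to $de$ is at most $C\beta^3$ in magnitude. Indeed, ${\rm Var}\,e\ge1/(C\beta^2)$, while the factor $1/{\rm Var}\,n\le Ce^{\beta}$ is compensated by $|n-\bar n|\,e^{-\beta n}\le Ce^{-\beta}$. Since $A$ is orthogonal to the invariants, Eq. (S19) gives $|(A,\psi)|\le C\beta^3\eta$. Equations (S16) and (S18) then yield

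$$
\Gamma\mathcal R\le C\beta^6\,e^{\beta(E_*+\delta)} .\tag{S20}
$$

As $\delta$ is arbitrary, Eqs. (S17) and (S20) prove Eq. (11).

## Estimates for the experiment

Reference [6] uses $^{85}$Rb with $\omega_\parallel=2\pi\times6.7$ Hz, $\omega_\perp=2\pi\times514.3$ Hz, and $x_0=120$ μm. These values give $a_\perp=0.481$ μm and $E_0=5.28$. At $a_s=40a_0$, we have $4a^2=7.7\times10^{-5}$ and $\Gamma=1.04\times10^{-3}N\ {\rm s}^{-1}$. Five channels are open, and $\sum_{j=1}^5j^{-1/2}=3.23$, so Eq. (8) gives a total rate of $0.70\,\Gamma$.

The dephased ring of Ref. [6] has a Gaussian radial profile with radius $\rho_0\approx x_0$ and $\rho_0/\sigma_\rho\approx3$–$4$. Its mean square size is $(\rho_0^2+3\sigma_\rho^2)/2$. Equation (4) multiplies this by $2/3$, which gives an rms size of 75–80 μm.

The mean energy of this broadened ring is 6.27–7.04. If the atoms start in the transverse ground state, Eq. (6) gives $T=2.40$–$2.66$, or 59–66 nK. The corresponding canonical width $\sqrt{k_BT/m\omega_\parallel^2}$ is 57–60 μm.
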